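\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\nN}{{\mathcal N}}
\newcommand{\p}{\partial}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\defin}[1]{\textbf{#1}}

\numberwithin{equation}{section}

\title{Symplectic area and the geography of fillings of planar spinal open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lisi and Wendl showed that the minimal strong fillings of a contact
$3$-manifold with a planar spinal open book fall into finitely many
diffeomorphism types once a fixed cobordism is attached to them. We give a
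short proof. A capped filling is a blown-up ruled surface, and one identity
between symplectic areas, together with the monotonicity lemma, bounds both
the genus of its base and the number of blowups. The cap is constructed
directly by a symplectic cut.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Stipsicz \cite{Sti} predicted that the Stein fillings of a
closed contact $3$-manifold realize only finitely many Euler characteristics
and signatures. This fails in general, by work of Baykur and Van Horn-Morris
\cite{BV}, but Plamenevskaya \cite{Pla} and Kaloti \cite{Kal} established it
for contact structures supported by planar open books. The purpose of this
note is to give a short proof of the following extension, due to Lisi and
Wendl \cite[Theorem~1]{LW}.

\begin{thm}
\label{thm:main}
Let $(M,\xi)$ be a closed contact $3$-manifold supported by a spinal open
book with planar pages. There are a compact $4$-manifold $X$, with $-M$ as
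part of its boundary, and finitely many $4$-manifolds with boundary
$W_1',\ldots,W_n'$, such that for every minimal strong filling $W$ of
$(M,\xi)$, the union $W\cup_M X$ is diffeomorphic to one of the $W_j'$.
\end{thm}

\begin{cor}
The minimal strong fillings of such a contact manifold have uniformly bounded
Euler characteristic and signature.
\end{cor}

\begin{proof}
Both invariants are additive under gluing along a closed $3$-manifold, so
$\chi(W)=\chi(W_j')-\chi(X)$ and $\sigma(W)=\sigma(W_j')-\sigma(X)$ for
some~$j$.
\end{proof}

The fillings themselves need not form a finite list, even for ordinary planar
open books, as Baykur \cite{Bay} has recently shown.

We recall the definitions, following \cite{LVW}. Contact structures are
positive and co-oriented, fillings are compact and connected, and
$S^1=\RR/\ZZ$. An \defin{exceptional sphere} is an embedded symplectic sphere
of square $-1$, and a filling is \defin{minimal} if it contains none.
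A \defin{spinal open book} divides $M$ along tori into a \defin{spine}
$M_\Sigma$ and a \defin{paper} $M_P$, with fibrations
$$
\pi_\Sigma : M_\Sigma\to\Sigma, \qquad \pi_P : M_P\to S^1 .
$$
The first is an oriented circle bundle over a compact oriented surface
without closed components. The components of the fibers of the second are
oriented surfaces called \defin{pages}, and the oriented boundary of each
page is a nonempty union of oriented fibers of~$\pi_\Sigma$. The pages are
\defin{planar} if they have genus zero. The spinal open book \defin{supports}
$\xi$ if $\xi$ has a contact form $\alpha$ such that $d\alpha$ is positive on
the interior of each page and the oriented fibers of $\pi_\Sigma$ are Reeb
orbits.

Here is the idea of the proof. As in \cite{LW}, we embed the filling $W$ in a
Lefschetz fibration of genus zero. We do so by attaching a fixed cap that
contains a symplectic sphere of square zero, say of area~$a$. By a theorem of
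McDuff, the resulting closed manifold $(Z,\omega)$ fibers over a surface of
some genus $g$, with some number $m$ of singular fibers. The whole problem is
to bound $g$ and~$m$. If the two components of the $j$th singular fiber have
areas $e_j$ and $e_j'$, then a computation in the intersection form gives
\begin{equation}
\label{eqn:identity}
2ga^2+\sum_{j=1}^m e_je_j' \;=\; [\omega]^2-a\,c_1(Z)\cdot[\omega]+2a^2 .
\end{equation}
We are free to scale down $W$ before gluing, and the right hand side then
tends to a constant determined by the cap. On the other hand, minimality of
$W$ forces every holomorphic exceptional sphere to enter the cap, where it
acquires a definite amount of area. Thus \eqref{eqn:identity} bounds $g$ and
$m$ simultaneously.

The only global results about holomorphic curves that we use are the two
classical facts in Theorem~\ref{thm:McDuff}. No result from \cite{LW} or
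\cite{LVW} is needed.

\begin{remark}
In \cite{LW}, the bounds come from the co-cores of the spine removal handles
of \cite{LVW}, viewed as holomorphic multisections. That argument uses the
symmetry of fillable planar spinal open books, genericity and normal forms
for tangencies with the fibers, relative Chern numbers of the blown-down
multisections, and a branched cover of the whole $4$-manifold when no co-core
is a section. None of these steps occurs here. The price is that our
constant depends on auxiliary geometric choices in the cap, whereas theirs is
topological.
\end{remark}

\begin{remark}
The work closest to our argument is that of Li, Mak and Yasui \cite{LMY}; see
also \cite{LM}. They bound the Betti numbers of minimal fillings whenever
there is a \emph{uniruled} or \emph{adjunction} cap. Combined with the caps
of \cite[Theorem~5.1]{LVW} and McDuff's theorem, this gives a second route to
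Theorem~\ref{thm:main}. We borrow from them the idea of making the filling
small compared to the cap and splitting $[\omega]$ accordingly, and
Lemma~\ref{lemma:area} is a counterpart of their result that exceptional
classes pair positively with the symplectic class of the cap. Their tools
include SFT compactness, Seiberg--Witten theory and an inequality of Li and
Zhang \cite{LZ} for symplectic surfaces that meet all exceptional classes.
Our observation is that \eqref{eqn:identity} and Gromov's monotonicity lemma
make these tools unnecessary when the cap contains a symplectic sphere of
square zero.
\end{remark}

\section{The proof}

\subsection{The cap}

By a \defin{cap} of $(M,\xi)$ we mean a compact symplectic $4$-manifold
$(\Xbar,\omega)$ without closed components, whose boundary
$\{t_0\}\times M$ has a collar $([t_0,t_1]\times M,\,d(t\alpha))$, where
$0<t_0<t_1$ and $\alpha$ is a contact form for~$\xi$. The spinal open book
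enters the proof only through the next lemma. It is known from
\cite[\S5]{LVW}, and for ordinary open books from \cite{Eli,Etn}. We give a
direct proof, in which spine removal is performed by Lerman's symplectic cut
\cite{Ler}.

\begin{lemma}
\label{lemma:cap}
If $(M,\xi)$ is supported by a spinal open book with planar pages, then it has
a cap whose interior contains an embedded symplectic sphere $F$ of square zero.
\end{lemma}

\begin{proof}
\emph{Step 1: Collapsing the Reeb orbits in the spine.}
Choose $\alpha$ as in the definition of support. Since $d\alpha$ vanishes on
the annulus over any arc in $\Sigma$, Stokes' theorem shows that the period
$T$ of the fibers of $\pi_\Sigma$ is locally constant. Applying the Reeb flow
to a section, we can therefore write
$$
M_\Sigma=\Sigma\times S^1,\qquad \alpha=\lambda+T\,d\theta,
$$
where $\lambda$ is a $1$-form on $\Sigma$ and $d\lambda$ is an area form.
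Put $\omega=d(t\alpha)$ on $(0,1)\times M$. Over the interior of the spine,
replace $(t,\theta)$ by the coordinate
$w=\sqrt{T(1-t)/\pi}\;e^{-2\pi i\theta}\in\CC$. Then
$$
\omega=d(t\lambda)+\omega_\CC,\qquad t=1-\pi|w|^2/T,
$$
where $\omega_\CC$ is the standard area form. This extends smoothly over
$w=0$, where it equals the nondegenerate form $d\lambda+\omega_\CC$. Adding
the surface $\{w=0\}\cong\mathring\Sigma$ to $(0,1)\times M$ thus produces a
symplectic manifold $(U,\omega)$.

\emph{Step 2: A hypersurface fibered by symplectic spheres.}
Choose a collar $[0,1]\times\p\Sigma$ of $\p\Sigma=\{1\}\times\p\Sigma$, and
let $\nN\subset M_\Sigma$ be its preimage. Extend the collar coordinate to a
smooth function $s:M\to\RR$ that is positive on $M_P$, negative on
$M_\Sigma\setminus\nN$, and constant on the fibers of~$\pi_\Sigma$. For small
$\delta>0$, set
$$
f=1-\delta s,\qquad X_0=\{1/2\le t\le f\}\subset U,\qquad Y=\{t=f\}\subset U.
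$$
The set $X_0$ is compact because $\{f\ge1\}$ lies in the interior of the
spine. The set $Y$ is a graph over $\{s>0\}\subset M$ away from $w=0$, and
over $\nN$ it is the paraboloid $\pi|w|^2=\delta Ts$. Hence $X_0$ is a smooth
manifold bounded by $\{1/2\}\times M$ and
$$
Y\cong M_P\cup(\p\Sigma\times\DD^2).
$$
Extend $\pi_P$ to a map $\phi:Y\to S^1$ that is constant on each disk
$\{*\}\times\DD^2$. The components of its fibers are pages with all boundary
circles capped by disks, so they are spheres.

At the centers of these disks, $\omega$ restricts to them as $\omega_\CC$.
Everywhere else,
$$
\omega|_{TY}=d(f\alpha)=f\,d\alpha+\delta\,\alpha\wedge ds .
$$
The form $d\alpha$ is positive on the interiors of the pages and vanishes on
the punctured disks. The form $\alpha\wedge ds$ is positive on the punctured
disks and near the boundaries of the pages, since $\alpha$ orients these
boundaries and $s$ decreases in the outward direction. By compactness,
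$\omega$ is positive on all fibers of $\phi$ once $\delta$ is small.

The map $\phi$ may be only piecewise smooth along $\p M_P$. On both sides,
however, it has positive derivative along a smooth vector field spanning
$\ker(\omega|_{TY})$. Mollifying $\phi$ near $\p M_P$ preserves this
property, and the flow lines identify the new fibers with the old ones. So we
may assume that $\phi$ is a smooth fibration with symplectic fibers.

\emph{Step 3: Closing up.}
Let $Y_0$ be a component of~$Y$. Lifting $\phi$ to a finite cover of $S^1$ if
necessary, assume that its fibers in $Y_0$ are connected. The flow along
$\ker(\omega|_{TY})$ identifies $(Y_0,\omega|_{TY_0})$ with the mapping torus
of a symplectomorphism of a fiber $(S^2,\Omega)$. The symplectomorphism group
of $S^2$ is connected, by Smale's theorem \cite{Sma} and Moser's argument,
and $H^1(S^2)=0$. This map is therefore the time-one map of some Hamiltonian
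$H:S^2\times S^1\to\RR$, and
$$
(Y_0,\omega|_{TY_0})\cong(S^2\times S^1,\ \Omega+dH\wedge d\phi).
$$
Take a second sphere with cylindrical coordinates
$(h,\phi)\in[-L,L]\times S^1$ and area form $dh\wedge d\phi$, where
$L>\max|H|$. Then $Y_0$, with its $2$-form, is the hypersurface $\{h=H\}$ in
$S^2\times S^2$. This hypersurface divides $S^2\times S^2$ into two copies of
$S^2\times\DD^2$, which induce opposite orientations on it. A symplectic form
near a closed hypersurface is determined up to symplectomorphism by its
restriction \cite{Got}, so one of the two copies can be glued symplectically
to $X_0$ along~$Y_0$. Doing this for every component of $Y$ gives the cap, and
we take $F=S^2\times\{\text{pole}\}$ in one of the added pieces.
\end{proof}

From now on, fix a cap $\Xbar$ containing such a sphere $F$, and let
$a=\int_F\omega$.

\subsection{The Lefschetz fibration and the area identity}

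We use the following results of McDuff \cite{McD}. For these formulations,
see Theorem~D and Chapter~5 of \cite{Wen} respectively.

\begin{thm}
\label{thm:McDuff}
Let $(Z,\omega)$ be a closed connected symplectic $4$-manifold.
\begin{enumerate}
\item Any embedded symplectic sphere of square zero in $Z$ is a regular fiber
of a Lefschetz fibration over a closed oriented surface, in which each
singular fiber consists of two exceptional spheres meeting once transversely.
\item For any exceptional sphere $E\subset Z$, there is a $C^\infty$-dense set
of $\omega$-tame almost complex structures $J$ for which $[E]$ is represented
by an embedded $J$-holomorphic sphere.
\end{enumerate}
\end{thm}

Let $(W,\omega_W)$ be a minimal strong filling of $(M,\xi)$. Near $\p W$ we
have $\omega_W=d\lambda_W$, where $\lambda_W|_{TM}=u\alpha$ for a function
$u>0$. For any $\epsilon>0$ with $\epsilon u<t_0$, we can join
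$(W,\epsilon\omega_W)$ to the cap by a piece of the symplectization:
$$
(Z,\omega)=(W,\epsilon\omega_W)\ \cup\
\big(\{\epsilon u\le t\le t_0\},\,d(t\alpha)\big)\ \cup\ (\Xbar,\omega).
$$
This is a closed connected symplectic manifold diffeomorphic to
$W\cup_M\Xbar$. Apply Theorem~\ref{thm:McDuff}(1) to~$F$. Denote the genus of
the base by $g$, the singular fibers by $E_j\cup E_j'$ for $j=1,\ldots,m$,
and the areas of $E_j$ and $E_j'$ by $e_j$ and $e_j'$, so that $e_j+e_j'=a$.
Blowing down $E_1,\ldots,E_m$ turns $Z$ into an $S^2$-bundle.

\begin{lemma}
\label{lemma:identity}
The identity \eqref{eqn:identity} holds.
\end{lemma}

\begin{proof}
Identify $H^2(Z;\RR)$ with $H_2(Z;\RR)$. The orthogonal complement of
$[E_1],\ldots,[E_m]$ is a hyperbolic plane containing the nonzero isotropic
class $[F]$. By the adjunction formula, $c_1\cdot[F]=2$ and
$c_1\cdot[E_j]=1$. The class $D=2[\omega]-a\,c_1$ therefore satisfies
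$$
D\cdot[F]=0,\qquad D\cdot[E_j]=e_j-e_j'.
$$
The first equation says that the component of $D$ in the hyperbolic plane is
a multiple of $[F]$, so it has square zero. Hence
$$
D^2=-\sum_{j=1}^m(e_j-e_j')^2=4\sum_{j=1}^m e_je_j'-ma^2 .
$$
Since $c_1^2=2\chi(Z)+3\sigma(Z)=8-8g-m$, we also have
$$
D^2=4[\omega]^2-4a\,c_1\cdot[\omega]+(8-8g-m)a^2 .
$$
Comparing the two expressions gives \eqref{eqn:identity}.
\end{proof}

\subsection{The areas of exceptional spheres}

The next lemma is the only place where minimality is used. The last
paragraph of its proof is the usual monotonicity argument \cite{Gro,Sik},
which we include to make the uniformity of the constant visible.

\begin{lemma}
\label{lemma:area}
There is a constant $\hbar>0$, independent of the minimal filling $W$ and of
$\epsilon$, such that every exceptional sphere $E\subset(Z,\omega)$ has area at
least~$\hbar$.
\end{lemma}

\begin{proof}
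We first make some choices in the cap alone. Fix a compatible almost complex
structure $J_0$ on $\Xbar$ that preserves the contact planes of
$\{t\}\times M$ for $t_0\le t\le t_1$. Let
$K=\Xbar\setminus([t_0,t_1)\times M)$. Choose $\rho>0$ and finitely many
closed Darboux balls of radius $2\rho$ in the interior of $\Xbar$, such that
the concentric balls of radius $\rho$ cover~$K$. Choose $\kappa>0$ so that in
these balls,
\begin{equation}
\label{eqn:kappa}
\text{Euclidean area}<\kappa\,\omega
\quad\text{on every complex tangent line.}
\end{equation}
We will show that $\hbar=\rho^2/(4\kappa^2)$ works.

Foliate the region $\{\epsilon u\le t\le t_1\}\subset Z$ by graphs over $M$,
among them $\p W$ and the levels $\{t\}\times M$ for $t_0\le t\le t_1$. Extend
$J_0$ to a compatible almost complex structure on $Z$ that preserves the
contact planes $\ker\alpha$ on each leaf. Each leaf is then strictly
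$J_0$-convex as the boundary of the region below it. Strict convexity of the
leaves and \eqref{eqn:kappa} both persist for $J$ sufficiently $C^1$-close
to~$J_0$. By Theorem~\ref{thm:McDuff}(2), we can choose such a tame $J$ for
which $[E]$ is represented by an embedded $J$-holomorphic sphere~$S$. This is
an exceptional sphere, so it is not contained in~$W$. If it missed $K$, it
would touch from below the highest leaf that it meets, which strict
$J$-convexity forbids. Thus $S$ contains a point $p\in K$.

One of our Darboux balls contains the Euclidean balls $B_r$ about $p$ for all
$r\le\rho$. Let $v(r)=\int_{S\cap B_r}\omega$, a positive nondecreasing
function of $r>0$. For almost every $r$, the set $S\cap\p B_r$ is a finite
union of smooth loops; call its Euclidean length $\ell(r)$. The integral of
$x_1\,dy_1+x_2\,dy_2$ over a loop is at most the square of its length, as one
sees by translating the loop so that it passes through the origin. Stokes'
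theorem therefore gives $v\le\ell^2$, while the coarea formula and
\eqref{eqn:kappa} give $\ell\le\kappa v'$. Hence
$(\sqrt v)'\ge 1/(2\kappa)$ almost everywhere, and since $\sqrt v$ is
nondecreasing,
\[
\int_E\omega=\int_S\omega\ \ge\ v(\rho)\ \ge\ \frac{\rho^2}{4\kappa^2}.
\qedhere
\]
\end{proof}

\subsection{Shrinking the filling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose cutoff functions $\beta$ on $\Xbar$ and $\beta_W$ on $W$, equal to $1$
near the respective boundaries and supported in the collars where $t\alpha$
and $\lambda_W$ are defined. The closed forms
$$
\eta=\omega|_{\Xbar}-d(\beta\,t\alpha),\qquad
\eta_W=\omega_W-d(\beta_W\lambda_W)
$$
have compact support in the interiors of $\Xbar$ and $W$, and do not depend
on~$\epsilon$. The $1$-forms $\beta\,t\alpha$ on $\Xbar$,
$\epsilon\beta_W\lambda_W$ on $W$, and $t\alpha$ in between fit together
smoothly on $Z$, so $[\omega]=[\eta]+\epsilon[\eta_W]$. The right hand side
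of \eqref{eqn:identity} is therefore
$$
C+\epsilon^2\int_W\eta_W\wedge\eta_W-\epsilon a\int_W c_1(W)\wedge\eta_W,
$$
where
$$
C=\int_{\Xbar}\eta\wedge\eta-a\int_{\Xbar}c_1(\Xbar)\wedge\eta+2a^2
$$
is independent of the filling. Given $W$, choose $\epsilon$ so small that
this right hand side is at most $C+1$. Lemmas~\ref{lemma:identity}
and~\ref{lemma:area} then give
\begin{equation}
\label{eqn:bound}
2a^2g+\hbar^2m\ \le\ C+1 .
\end{equation}
Since $a$, $\hbar$ and $C$ were determined by the cap alone, only finitely
many pairs $(g,m)$ occur.

Finally, let $X$ be the complement in $\Xbar$ of a small open tubular
neighborhood of~$F$. Then $W\cup_M X$ is diffeomorphic to the complement of a
tubular neighborhood of a regular fiber in~$Z$. It is thus the $m$-fold blowup
of an oriented $S^2$-bundle over the surface $\Sigma_{g,1}$ of genus $g$ with
one boundary circle. Every such bundle is trivial, so
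$$
W\cup_M X\ \cong\ (\Sigma_{g,1}\times S^2)\,\#\,m\,\overline{\CC P}{}^2 .
$$
We take $W_1',\ldots,W_n'$ to be these manifolds, for the pairs of
nonnegative integers $(g,m)$ that satisfy~\eqref{eqn:bound}.
\end{proof}

\end{document}
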